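\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Floer homology for magnetic fields of linear growth:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Frauenfelder, Merry and Paternain asserts that a weak magnetic
field with a primitive of at most linear growth on the universal cover does not
change the Floer homology of a cotangent bundle in any atoroidal free homotopy
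class. We show that this is false as stated: on the Kodaira--Thurston manifold,
arbitrarily weak fields of this kind leave some atoroidal class with no periodic
orbit. We give a short proof of a corrected theorem, with a sharp threshold
that depends on the isoperimetric constant of the class. It contains the original
statement for contractible loops, for abelian fundamental groups, and for
bounded primitives. The proof uses a single continuation map, Gronwall's
inequality and the mean value inequality.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected oriented manifold with a Riemannian metric $g$,
and let $\sigma$ be a closed two-form on $M$. Write $\lambda=p\,dq$ for the
Liouville form on $\pi\colon T^*M\to M$ and put
\[
\omega_\sigma=d\lambda+\pi^*\sigma .
\]
A $\tau$-periodic Hamiltonian $H$ determines a vector field $X_{H,\sigma}$ by
$\omega_\sigma(X_{H,\sigma},\cdot)=-dH$. The $\tau$-periodic orbits in a free
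homotopy class $\alpha\in[S^1,M]$ generate a $\Z_2$-vector space. When Floer
cylinders obey suitable a priori bounds, counting them turns this space into a
chain complex, whose homology we denote by $HF_*^\alpha(H,\sigma,\tau)$. Let
$\Lambda_\tau^\alpha M$ be the space of smooth $\tau$-periodic loops in the class
$\alpha$. Without a magnetic field the homology is known.

\begin{thm}[Abbondandolo--Schwarz \cite{AS}; see also \cite{SW,Vit}]
\label{thm:AS}
Let $\sigma=0$, and let $H$ satisfy the growth conditions {\bf(H1)} and
{\bf(H2)} of Definition \ref{def:growth} and have non-degenerate
$\tau$-periodic orbits. For a generic loop of $d\lambda$-compatible almost
complex structures uniformly close to the metric one, the Floer complex is
defined and $HF_*^\alpha(H,0,\tau)\cong H_*(\Lambda_\tau^\alpha M;\Z_2)$.
\end{thm}

Frauenfelder, Merry and Paternain \cite{FMP} study when the following remains true:
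\begin{equation}\label{eq:star}
HF_*^\alpha(H,\delta\sigma,\tau)\ \text{ is well defined and isomorphic to }\
H_*(\Lambda_\tau^\alpha M;\Z_2).\tag{$\star$}
\end{equation}
Their main theorem concerns Hamiltonians satisfying {\bf(H1)} and {\bf(H2)} and
forms $\sigma$ with a primitive of at most linear growth on the universal cover.
It asserts that there is $\delta_0(H,\sigma)>0$ such that \eqref{eq:star} holds
for $|\delta|\tau<\delta_0(H,\sigma)$ and all $\sigma$-atoroidal $\alpha$, and
that $\delta_0=\infty$ if the primitive is bounded.

Our aim is a simpler proof. \emph{We do not prove the statement in this
generality, because it is false.} Theorem A is a corrected version, and Theorem B
is a counterexample to the original.

\begin{thmA}
Let $H$ be $\tau$-periodic and satisfy {\bf(H1)} and {\bf(H2)} with constants
$h_1,h_2$. Let $\alpha$ be a $\sigma$-atoroidal class whose isoperimetric
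constant $c_\alpha(\sigma)$ is finite. Then \eqref{eq:star} holds whenever
\begin{equation}\label{eq:small}
|\delta|\,\tau\,c_\alpha(\sigma)\,h_2<h_1 .
\end{equation}
In particular:
\begin{enumerate}
\item If $\sigma$ has a bounded primitive, \eqref{eq:star} holds for all
$\delta$ and all $\sigma$-atoroidal $\alpha$.
\item If $\sigma$ has a primitive of at most linear growth, there is
$\delta_0(H,\sigma)>0$ such that \eqref{eq:star} holds for
$|\delta|\tau<\delta_0(H,\sigma)$ and every $\sigma$-atoroidal $\alpha$ that is
a finite conjugacy class of $\pi_1(M)$. This includes $\alpha=0$, and all
$\sigma$-atoroidal classes if $\pi_1(M)$ is abelian.
\item If $\sigma$ has a primitive of at most linear growth and $g$ has
non-positive curvature, then for every $\sigma$-atoroidal $\alpha$ there is
$\delta_0(H,\sigma,\alpha)>0$ such that \eqref{eq:star} holds for
$|\delta|\tau<\delta_0(H,\sigma,\alpha)$.
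\end{enumerate}
\end{thmA}

\begin{thmB}
On the Kodaira--Thurston manifold there exist a closed two-form $\sigma$ with a
primitive of at most linear growth, a $1$-periodic Hamiltonian $H$ satisfying
{\bf(H1)} and {\bf(H2)}, $\sigma$-atoroidal classes $\alpha_N$ and numbers
$\delta_N\to0$ such that $X_{H,\delta_N\sigma}$ has no $1$-periodic orbit in the
class $\alpha_N$. Thus $HF_*^{\alpha_N}(H,\delta_N\sigma,1)=0$, whereas
$H_0(\Lambda_1^{\alpha_N}M;\Z_2)=\Z_2$.
\end{thmB}

The terms used in these statements are as follows.

\begin{defn*}
A \textbf{primitive} of $\sigma$ is a one-form $\theta$ on the universal cover
$\widetilde M$ whose differential is the lift of $\sigma$. Fix
$o\in\widetilde M$. The primitive has \textbf{at most linear growth} if
$|\theta_z|\le\Theta\,(1+\dist(o,z))$ for some $\Theta>0$ and all $z$.
\end{defn*}

\begin{defn*}
The class $\alpha$ is \textbf{$\sigma$-atoroidal} if $\sigma$ integrates to zero
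over every torus swept out by a closed path in $\Lambda_\tau^\alpha M$. In this
case fix a loop $q_\alpha$ in the class and put
\[
\A_\sigma(q)=\int w^*\sigma,
\]
where $w$ is any cylinder with $w(0,\cdot)=q_\alpha$ and $w(1,\cdot)=q$. Writing
$\ell(q)$ for the length of $q$, the \textbf{isoperimetric constant} of $\alpha$ is
\[
c_\alpha(\sigma)=\inf\bigl\{c>0:\ |\A_\sigma|-c\,\ell^2\text{ is bounded above on }
\Lambda_\tau^\alpha M\bigr\}\in[0,\infty].
\]
It depends on neither $q_\alpha$ nor $\tau$.
\end{defn*}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The error in \cite{FMP} lies in the quadratic isoperimetric inequality of
their Section 2.1, which claims $c_\alpha(\sigma)\le C_0$ with $C_0$ independent
of $\alpha$. Its proof joins $q_\alpha$ to $q$ by a cylinder along which the base
point travels at most the diameter of $M$. For non-contractible loops such a
cylinder need not exist.
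\item The threshold in \cite{FMP} is $|\delta|\tau<h_1/(2C_0h_2)$. So in every
class where their inequality is valid, Theorem A gives their conclusion, on a
larger range. Condition \eqref{eq:small} is sharp (Section \ref{app:B}).
\item Linear growth does not even force $c_\alpha(\sigma)<\infty$
(Section \ref{app:inf}). We do not decide whether \eqref{eq:star} holds for small
$|\delta|\tau$ in a fixed class with $c_\alpha(\sigma)=\infty$. The argument of
\cite{FMP} does not apply there either.
\item The application to the Conley conjecture in \cite{FMP} needs only the
bounded case, and is unaffected by Theorem B.
\end{enumerate}

As in \cite{FMP}, we deform the field to zero and then apply
Theorem \ref{thm:AS}. That theorem and standard Floer theory inside a compact
set are the only Floer-theoretic results we quote. The argument has three steps.
\begin{enumerate}
\item The action controls $\|p\|_{L^2}^2$ and $|\A_\sigma|$, up to the square of
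the gradient of the action (Lemma \ref{lem:key}). This is the basic estimate of
\cite{FMP}, which adapts \cite[Lemma 1.12]{AS}. We state it for arbitrary loops,
so that it has to be proved only once.
\item Along a slow homotopy, the action times an exponential weight decreases
(Lemma \ref{lem:gronwall}). This gives one continuation map from $\delta\sigma$ to
$0$. It replaces the subdivision into small steps, and the interlocking estimates
for each step, used in \cite{FMP} after \cite{AS,BF}. Slow homotopies are a
familiar device; see for example \cite{Gur}.
\item The $L^\infty$ bound follows from the mean value inequality for $|p|^2$.
It replaces the Nash embedding and Calder\'on--Zygmund estimates that \cite{FMP}
takes from \cite{AS}. The Laplacian of $|p|^2$ was used for narrower classes of
Hamiltonians in \cite{Cie,SW}. We keep $X_{H,\sigma}$ under a divergence and never
differentiate it, in the spirit of the integrated maximum principle of \cite{AbS}.
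\end{enumerate}

Among later work, Gong \cite{Gong} treats compactly supported Hamiltonians on
twisted disc bundles. Groman and Merry \cite{GM} compute the symplectic cohomology
of $(T^*M,\omega_\sigma)$ for every $\sigma$, as a limit over Hamiltonians of
linear growth. As they point out, quadratic Hamiltonians behave differently.

Theorem B is proved in the appendix, which is elementary and can be read first.

\section{Constructing the groups $HF_*^\alpha(H,\sigma,\tau)$}

\subsection{Preliminaries}

We identify $TM$ with $T^*M$ by $g$, split vectors $\xi\in TT^*M$ into horizontal
and vertical parts $(\xi^h,\xi^v)$, and put $|\xi|^2=|\xi^h|^2+|\xi^v|^2$. Forms
and endomorphisms carry the operator norm. The \textbf{metric almost complex
structure} is $J_g(\xi^h,\xi^v)=(-\xi^v,\xi^h)$. With $\rho=\frac12|p|^2$ we have
\[
d\lambda(\xi,\eta)=\langle\xi^v,\eta^h\rangle-\langle\xi^h,\eta^v\rangle,\qquad
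d\lambda(J_g\xi,\xi)=|\xi|^2,\qquad d\rho\circ J_g=\lambda .
\]
If $(\nabla_qH,\nabla_pH)$ are the two parts of the gradient of $H$, then
\begin{equation}\label{eq:X}
X_{H,\sigma}=\bigl(\nabla_pH,\ -\nabla_qH-\sigma(\nabla_pH,\cdot)\bigr).
\end{equation}

\begin{defn}\label{def:growth}
The \textbf{Abbondandolo--Schwarz growth conditions} ask for constants
$h_1,h_2,k>0$ such that, everywhere,
\begin{description}
\item[(H1)] $\langle p,\nabla_pH\rangle-H\ge h_1|p|^2-k$;
\item[(H2)] $|\nabla_pH|^2\le h_2|p|^2+k$ and $|\nabla_qH|\le k(1+|p|^2)$.
\end{description}
\end{defn}

The next lemma reduces parts 1--3 of Theorem A to its first assertion. The
contractible case is due to Bae and Frauenfelder \cite{BF}. Part 1 rests on the
amenability of $\Z$; compare the treatment of tori in \cite{Mer}.

\begin{lem}\label{lem:iso}
\textbf{\emph{(Isoperimetric constants)}} Let $\alpha$ be $\sigma$-atoroidal and
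let $\theta$ be a primitive of at most linear growth, with constant $\Theta$.
\begin{enumerate}
\item If $\theta$ is bounded, then $c_\alpha(\sigma)=0$.
\item If $\alpha$ is a finite conjugacy class, then $c_\alpha(\sigma)\le\Theta$.
\item If $g$ has non-positive curvature, then $c_\alpha(\sigma)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\tau=1$ and $q\in\Lambda_1^\alpha M$.

(1). Let $w$ be a cylinder from $q_\alpha$ to $q$, and let $L$ be the length of
$w(\cdot,0)$. The $n$-fold cover of $w$, cut open, lifts to a quadrilateral in
$\widetilde M$. By Stokes' theorem,
\[
n|\A_\sigma(q)|\le\sup|\theta|\,\bigl(n\ell(q)+n\ell(q_\alpha)+2L\bigr).
\]
Letting $n\to\infty$ gives
$|\A_\sigma(q)|\le\sup|\theta|\,(\ell(q)+\ell(q_\alpha))$.

(2). Choose $q_\alpha$ with a lift $\tilde q_\alpha$ starting at $o$. It ends at
$\gamma o$ for some deck transformation $\gamma$, whose centralizer we call $Z$.
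The loop $q$ has a lift with $\tilde q(1)=\gamma\tilde q(0)$. After moving this
lift by an element of $Z$, we may assume that $o$ is a point of $Zo$ nearest to
$\tilde q(0)$. Let $\zeta\colon[0,L]\to\widetilde M$ be a minimizing unit speed
geodesic from $o$ to $\tilde q(0)$. The paths $\zeta$, $\tilde q$, $\gamma\zeta$,
$\tilde q_\alpha$ bound a disc, which projects to a cylinder from $q_\alpha$ to
$q$. Hence
\begin{equation}\label{eq:stokes}
|\A_\sigma(q)|\le\Theta(1+P)P,\qquad P=\ell(q)+\ell(q_\alpha)+2L .
\end{equation}
If $\alpha$ is finite then $Z$ has finite index, so $L$ is bounded independently
of $q$, and $c_\alpha(\sigma)\le\Theta$.

(3). Keep this notation. The function $d_\gamma(z)=\dist(z,\gamma z)$ is convex
\cite[II.6.2]{BH}. Suppose $d_\gamma(z)\le d_\gamma(o)+1$, and write $z=\beta z'$
with $\beta$ a deck transformation and $z'$ in a fixed compact fundamental domain.
There are only finitely many possibilities for $\beta^{-1}\gamma\beta$, and hence
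for the coset $Z\beta$. So there is $R$ such that $\dist(z,Zo)<R$ for all such $z$.

If $L\ge R$, then $\dist(\zeta(R),Zo)=R$, and therefore
$d_\gamma(\zeta(R))>d_\gamma(o)+1$. Convexity gives
$\ell(q)\ge d_\gamma(\zeta(L))\ge L/R$. In all cases $L\le R(1+\ell(q))$, and
\eqref{eq:stokes} finishes the proof.
\end{proof}

\subsection{The action functional}

From now until the appendix we assume \eqref{eq:small}. Replacing $H(t,\cdot)$ by
$\tau H(\tau t,\cdot)$ multiplies $h_1$ by $\tau$ and $h_2$ by $\tau^2$. So we may
take $\tau=1$, and after renaming $\delta\sigma$ also $\delta=1$. Replacing $g$ by
$\upsilon g$ multiplies $h_1$, $h_2$, $c_\alpha(\sigma)$, $|\sigma|$ by $\upsilon$,
$\upsilon^2$, $\upsilon^{-1}$, $\upsilon^{-1}$ respectively. So we may assume
\[
c_\alpha(\sigma)\,h_2<h_1,\qquad|\sigma|\le\tfrac1{10}.
\]

Enlarge $k$ so that the given Hamiltonian satisfies {\bf(H1)} and {\bf(H2)} with
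strict inequalities. Let $\D$ be the set of all pairs $(H,\eps)$, where
$\eps\in[0,1]$ and $H$ is any $1$-periodic Hamiltonian satisfying these same strict
inequalities. This set is convex, and it is stable under perturbations of $H$ that
are small in the strong (Whitney) topology.

For $(H,\eps)\in\D$ and a loop $x=(q,p)$ in the class $\alpha$, the
\textbf{action} is
\[
\A_{H,\eps\sigma}(x)=\int_{S^1}x^*\lambda-\int_0^1H(t,x)\,dt+\eps\A_\sigma(q).
\]
Its differential is
\begin{equation}\label{eq:dA}
d\A_{H,\eps\sigma}(x)\xi=\int_0^1\omega_{\eps\sigma}(\xi,\dot x-X_{H,\eps\sigma})\,dt .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(S^1)$. The letter $C$ denotes positive
constants that may change from line to line.

\begin{lem}\label{lem:key}
\textbf{\emph{(The basic inequality)}} There is $K\ge1$ such that for every
$(H,\eps)\in\D$ and every loop $x=(q,p)$ in the class $\alpha$,
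\[
1+\|p\|^2+|\A_\sigma(q)|\le K\bigl(\A_{H,\eps\sigma}(x)+K+K\|v\|^2\bigr),
\qquad v:=\dot x-X_{H,\eps\sigma}(t,x).
\]
\end{lem}

\begin{proof}
By \eqref{eq:X}, $\dot q=\nabla_pH+v^h$. So {\bf(H2)} gives
$\ell(q)\le\sqrt{h_2}\,\|p\|+\sqrt k+\|v\|$. Fix $h$ with
$c_\alpha(\sigma)h_2<h<h_1$. By the definition of $c_\alpha(\sigma)$,
\[
|\A_\sigma(q)|\le h\|p\|^2+C(1+\|v\|^2).
\]
Since $\lambda(\dot x)=\langle p,\nabla_pH\rangle+\langle p,v^h\rangle$,
condition {\bf(H1)} now gives
\[
\A_{H,\eps\sigma}(x)\ge h_1\|p\|^2-k-\|p\|\|v\|-|\A_\sigma(q)|
\ge\tfrac12(h_1-h)\|p\|^2-C(1+\|v\|^2).
\]
The second display bounds $\|p\|^2$, and the first then bounds $|\A_\sigma(q)|$.
\end{proof}

\subsection{The Floer equation}

A family $J=(J_{s,t})$, $(s,t)\in\R\times S^1$, of $d\lambda$-compatible almost
complex structures can be written uniquely as $J=J_g\exp S$, with $S$ symmetric and
anticommuting with $J_g$. Regard
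\[
\lambda_J:=d\rho\circ J
\]
as a one-form on $\R\times S^1\times T^*M$. At each point, $J-J_g$ and
$d\lambda_J-d\lambda$ depend continuously on the $1$-jet of $S$ and vanish with it.
So there is a positive continuous function $\varpi$ on $T^*M$ such that the bounds
$|S|,|\nabla S|,|\partial_sS|,|\partial_tS|<\varpi$ imply
\begin{equation}\label{eq:J}
|J-J_g|\le\tfrac1{10},\qquad|d\lambda_J-d\lambda|\le\tfrac1{10}.
\end{equation}
We call $J$ \textbf{admissible} if $S$ obeys these bounds. They are convex
conditions on $S$, and they survive strongly small perturbations. We are free to
shrink $\varpi$, so our structures are among those allowed in \cite{AS,FMP}.
By \eqref{eq:J} and $|\sigma|\le\frac1{10}$,
\begin{equation}\label{eq:tame}
\omega_{\eps\sigma}(J\xi,\xi)\ge\tfrac12|\xi|^2,\qquad|J\xi|\le2|\xi|
\qquad(0\le\eps\le1).
\end{equation}

\begin{defn}
A \textbf{slow homotopy} is a smooth family $(H_s,\eps_s)\in\D$, $s\in\R$, together
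with an admissible $J$, all independent of $s$ near $\pm\infty$, such that
\[
|\partial_sH_s|\le b(s)(1+|p|^2),\qquad|\partial_s\eps_s|\le b(s)
\]
for some compactly supported continuous function $b$ with $0\le b<1/(16K^2)$. We
call $\int b$ its \textbf{length}.
\end{defn}

Constant families are slow, with length zero. Given a slow homotopy, abbreviate
$X=X_{H_s,\eps_s\sigma}$ and $\A_s=\A_{H_s,\eps_s\sigma}$. A \textbf{Floer
cylinder} from $x_-$ to $x_+$ is a solution $u=(q,p)\colon\R\times S^1\to T^*M$ of
\begin{equation}\label{eq:floer}
\partial_tu=X+J\partial_su
\end{equation}
such that $u(s,\cdot)\to x_\pm$ and $\partial_su\to0$ uniformly as $s\to\pm\infty$.
Here $x_\pm$ are $1$-periodic orbits of the limiting systems in the class $\alpha$.
The following theorem is proved in Section \ref{sec:bounds}.

\begin{thm}\label{thm:bounds}
\textbf{\emph{(A priori bounds)}} For all $A,B\ge0$ there is a constant $C$ with
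the following property. If $u$ is a Floer cylinder of a slow homotopy of length at
most $B$, and $\A_{-\infty}(x_-)\le A$, then
\[
\sup_s\A_s(u(s,\cdot))\le C,\qquad\int_{\R\times S^1}|\partial_su|^2\le C,\qquad
\sup_{\R\times S^1}|p|\le C .
\]
\end{thm}

\subsection{The Floer complex}\label{sec:complex}

Let $(H,\eps)\in\D$ satisfy the condition
\begin{description}
\item[(N)] every $1$-periodic orbit of $X_{H,\eps\sigma}$ in the class $\alpha$ is
non-degenerate.
\end{description}
Orbits are stationary Floer cylinders. By Theorem \ref{thm:bounds}, those with
action at most $A$ lie in a compact set, so by {\bf(N)} they are finite in number.
We grade them by the Conley--Zehnder index in trivializations preserving the
vertical distribution, as in \cite{AS}. This distribution is Lagrangian for every
$\omega_{\eps\sigma}$.

By Theorem \ref{thm:bounds}, the cylinders leaving a given orbit have bounded
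energy, stay in a compact set, and end at finitely many orbits. There are no
non-constant $J$-holomorphic spheres, since $J$ is compatible with the exact form
$d\lambda$. Thus the usual transversality, compactness and gluing theorems
\cite{FHS,Sal} apply; as in \cite{FMP}, they are used for structures tamed by
$\omega_{\eps\sigma}$. For a generic $s$-independent admissible $J$, the mod $2$
count of cylinders of index one, up to translation, defines a differential
$\partial$ with $\partial^2=0$. We then call $(H,\eps,J)$ \textbf{regular}, and
define $HF_*^\alpha(H,\eps\sigma,1)$ as the homology of this complex.

If {\bf(N)} fails, we first perturb $H$ within $\D$ so that it holds, which is
possible by the Sard--Smale theorem. Theorem \ref{thm:inv} below shows that the
result depends on neither the perturbation nor $J$.

\section{Proofs}

\subsection{The proof of Theorem \ref{thm:bounds}}\label{sec:bounds}

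Let $u$ be as in the theorem and put $E(s)=\|\partial_su(s,\cdot)\|$. All constants
depend only on $A$, $B$ and the data defining $\D$ and $K$. The first lemma gives
the action and energy bounds.

\begin{lem}\label{lem:gronwall}
The function $a(s)=\A_s(u(s,\cdot))+K$ satisfies
\[
\sup a\le e^{KB}(A+K),\qquad\int_\R E^2\,ds\le4e^{KB}(A+K).
\]
\end{lem}

\begin{proof}
For the loop $u(s,\cdot)$, the vector field $v$ of Lemma \ref{lem:key} is
$J\partial_su$. So by \eqref{eq:tame},
\begin{equation}\label{eq:along}
1+\|p\|^2+|\A_\sigma(q)|\le K(a+4KE^2).
\end{equation}
Using \eqref{eq:dA}, \eqref{eq:tame}, \eqref{eq:along} and $4K^2b\le\frac14$, we find
\begin{align*}
a'&=-\int_0^1\omega_{\eps_s\sigma}(J\partial_su,\partial_su)\,dt
-\int_0^1(\partial_sH_s)(t,u)\,dt+(\partial_s\eps_s)\,\A_\sigma(q)\\
&\le-\tfrac12E^2+b\bigl(1+\|p\|^2+|\A_\sigma(q)|\bigr)\\
&\le-\tfrac14E^2+Kba .
\end{align*}
The weight $\phi(s)=\exp(-K\int_{-\infty}^sb)$ takes values in $[e^{-KB},1]$, and
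\[
(\phi a)'\le-\tfrac14\phi E^2 .
\]
Now $a(-\infty)\le A+K$, and $a(+\infty)\ge0$ by Lemma \ref{lem:key} applied to the
orbit $x_+$. Both claims follow by integration.
\end{proof}

The second lemma is a condensed form of \cite[Lemma 1.12]{AS}. Put
$m=(1+|p|^2)^{1/2}$, a function of $(s,t)$. By \eqref{eq:X} and {\bf(H2)} we have
$|X|\le Cm^2$ along $u$.

\begin{lem}\label{lem:L12}
The norm of $m$ in $L^{12}([s-1,s+1]\times S^1)$ is at most $C$, for every $s$.
\end{lem}

\begin{proof}
By \eqref{eq:floer},
\begin{equation}\label{eq:dm}
|\partial_sm|\le|\partial_su|,\qquad
|\partial_tm|\le|\partial_tu|\le2|\partial_su|+Cm^2 .
\end{equation}
By \eqref{eq:along} and Lemma \ref{lem:gronwall}, $\|m(s,\cdot)\|\le C(1+E(s))$,
and every interval $[s,s+1]$ contains a point $s'$ with $E(s')\le C$. Hence
\[
\|m(s,\cdot)\|\le\|m(s',\cdot)\|+\int_s^{s+1}E\le C\qquad\text{for all }s.
\]
It follows from this and \eqref{eq:dm} that
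\[
\max_tm(s,t)\le\int_0^1(m+|\partial_tm|)\,dt\le C(1+E(s)).
\]
Multiplying the last two bounds gives $\|m(s,\cdot)^2\|\le C(1+E(s))$. By
\eqref{eq:dm} again, $m$ is bounded in $W^{1,2}([s-1,s+1]\times S^1)$. In
dimension two this space embeds in $L^{12}$.
\end{proof}

It remains to bound $f=\rho\circ u=\frac12|p|^2$ pointwise. Applying $d\rho$ to
\eqref{eq:floer} and to $\partial_su=-J(\partial_tu-X)$ gives
\[
\partial_sf=-\lambda_J(\partial_tu)+\lambda_J(X),\qquad
\partial_tf=\lambda_J(\partial_su)+d\rho(X).
\]
Put $\hat u(s,t)=(s,t,u(s,t))$ and $F=(\lambda_J(X),d\rho(X))$. Then $|F|\le Cm^3$ and
\[
\Delta f=d\lambda_J(\partial_t\hat u,\partial_s\hat u)+\operatorname{div}F .
\]
By \eqref{eq:J} and \eqref{eq:floer},
\begin{align*}
d\lambda_J(\partial_t\hat u,\partial_s\hat u)
&\ge d\lambda(X+J\partial_su,\partial_su)
-\tfrac1{10}(1+|X|+2|\partial_su|)(1+|\partial_su|)\\
&\ge\tfrac7{10}|\partial_su|^2-C(1+|X|)(1+|\partial_su|)\\
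&\ge-C(1+|X|^2).
\end{align*}
Therefore
\begin{equation}\label{eq:sub}
\Delta f\ge\operatorname{div}F-Cm^4 .
\end{equation}

View $f$ as a function on $\R^2$, and let $D$ be the unit disc about any point,
which we take as the origin. The function
\[
G(z)=\frac1{2\pi}\Bigl(\log\frac1{|z|}-\frac{1-|z|^2}2\Bigr)
\]
is non-negative on $D$ and vanishes on $\partial D$ together with its gradient. Its
distributional Laplacian on $D$ is $1/\pi$ minus the Dirac mass at $0$. Green's
formula and \eqref{eq:sub} give
\[
f(0)=\frac1\pi\int_Df-\int_DG\,\Delta f
\le\frac1\pi\int_Df+\int_D\bigl(\langle\nabla G,F\rangle+CGm^4\bigr)
\le C\int_D(1+G+|\nabla G|)\,m^4 .
\]
Both $G$ and $\nabla G$ lie in $L^{3/2}(D)$, and $m^4$ is bounded in $L^3(D)$ by
Lemma \ref{lem:L12}. So $f(0)\le C$ by H\"older's inequality. This proves
Theorem \ref{thm:bounds}.\qed

\subsection{Invariance}

\begin{thm}\label{thm:inv}
\textbf{\emph{(Invariance)}} The Floer complexes of any two regular triples
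$(H_-,\eps_-,J_-)$ and $(H_+,\eps_+,J_+)$ are chain homotopy equivalent.
\end{thm}

\begin{proof}
Integrating {\bf(H2)} along rays in the fibres gives $|H_+-H_-|\le C(1+|p|^2)$.
Interpolate linearly between $(H_-,\eps_-,S_-)$ and $(H_+,\eps_+,S_+)$ with
parameter $\beta(s/R)$, where $\beta$ is a cut-off function rising from $0$ to $1$.
For large $R$ this homotopy is slow. It stays slow under strongly small
perturbations of $H_s$ supported in a compact $s$-interval, and a generic such
perturbation achieves transversality. By Theorem \ref{thm:bounds}, the cylinders
leaving a given orbit have bounded energy, stay in a compact set, and end at
finitely many orbits. Counting those of index zero therefore defines a chain map
$\Psi$. The reversed homotopy defines $\Psi'$ in the same way.

Consider the following family of homotopies from $(H_-,\eps_-,J_-)$ to itself,
indexed by $r\in[0,\infty)$. For $r\le1$, interpolate linearly between the constant
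homotopy and the concatenation of the two homotopies above. For $r\ge1$, lengthen
the constant middle part of the concatenation without bound. Every member is slow
and the lengths are bounded, also after a small generic perturbation. So
Theorem \ref{thm:bounds} holds uniformly in $r$. The usual count of pairs $(r,u)$
with $u$ of index $-1$ \cite{Sal} is then a chain homotopy between the identity, at
$r=0$, and $\Psi'\circ\Psi$, at $r=\infty$. The same argument applies to
$\Psi\circ\Psi'$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The given pair $(H,1)$ lies in $\D$, so $HF_*^\alpha(H,\sigma,1)$ is well defined by
Section \ref{sec:complex} and Theorem \ref{thm:inv}. Choose a regular triple
$(H_0,0,J_0)$, where $H_0$ is a perturbation of $H$ and $J_0$ is as in
Theorem \ref{thm:AS}. By Theorems \ref{thm:inv} and \ref{thm:AS},
\[
HF_*^\alpha(H,\sigma,1)\cong HF_*^\alpha(H_0,0,1)\cong H_*(\Lambda_1^\alpha M;\Z_2).
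\]
Parts 1--3 follow from Lemma \ref{lem:iso}. In part 2 one can take
$\delta_0=h_1/(\Theta h_2)$.
\end{proof}

\appendix
\section{Counterexamples}

\subsection{The proof of Theorem B}\label{app:B}

It was observed in \cite{FMP} that on the flat two-torus a resonance occurs at field
strength $2\pi$. In the example below the homotopy class amplifies a weak field
until it resonates.

The Kodaira--Thurston manifold $M$ is the quotient of $\R^4$ by the maps
\[
(q_1,q_2,q_3,q_4)\mapsto(q_1+n_1,\ q_2+n_2,\ q_3+n_1q_2+n_3,\ q_4+n_4),
\qquad n\in\Z^4 .
\]
The forms $dq_1$, $dq_2$, $dq_3-q_1dq_2$, $dq_4$ descend to a coframe on $M$, which
we declare orthonormal. The vector field $\partial/\partial q_1$ also descends, so
$p_1$ is a function on $T^*M$. Put
\[
\sigma=dq_1\wedge dq_4,\qquad
H=\tfrac12\bigl(p_1^2+(p_2+q_1p_3)^2+p_3^2+p_4^2\bigr)+p_1\cos2\pi t .
\]
The primitive $q_1dq_4$ has norm $|q_1|\le\dist(0,q)$, so it grows at most linearly.
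The Hamiltonian is $\frac12|p|^2$ plus a term linear in $p$, so it satisfies
{\bf(H1)} and {\bf(H2)}. For $N\in\mathbb N$, let $\alpha_N$ be the class of the
translation by $(0,1,0,N)$, and let
\[
\delta_N=\frac{2\pi}{\sqrt{N^2+1}} .
\]

\emph{The class $\alpha_N$ is $\sigma$-atoroidal.} Let $w\colon S^1\times S^1\to M$
be a torus whose loops $w(s,\cdot)$ lie in $\alpha_N$. On these loops the closed
forms $dq_1$ and $dq_4-Ndq_2$ both have period zero. Their pull-backs by $w$ are
therefore both cohomologous to multiples of $ds$, and their wedge product integrates
to zero. Hence
\[
\int w^*\sigma=N\int w^*(dq_1\wedge dq_2)=0,
\]
because $dq_1\wedge dq_2=-d(dq_3-q_1dq_2)$ is exact on $M$.

\emph{There is no $1$-periodic orbit in $\alpha_N$ for $\delta=\delta_N$.} On
$T^*\R^4$ the equations of motion include
\begin{gather*}
\dot q_1=p_1+\cos2\pi t,\qquad\dot q_2=p_2+q_1p_3,\qquad\dot q_4=p_4,\\
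\dot p_1=-p_3\dot q_2+\delta\dot q_4,\qquad\dot p_2=\dot p_3=0,\qquad
\dot p_4=-\delta\dot q_1 .
\end{gather*}
A $1$-periodic orbit in $\alpha_N$ lifts to a solution for which $p_1$ is
$1$-periodic and $q(1)-q(0)=(0,1,0,N)$. Integrating $\dot p_1$ over $[0,1]$ gives
$p_3=\delta N$. Since $\ddot q_2=p_3\dot q_1$ and $\ddot q_4=-\delta\dot q_1$, we get
\[
\ddot p_1=-(p_3^2+\delta^2)\,\dot q_1=-\delta^2(N^2+1)(p_1+\cos2\pi t).
\]
For $\delta=\delta_N$ this reads
\begin{equation}\label{eq:res}
\ddot p_1+4\pi^2p_1=-4\pi^2\cos2\pi t .
\end{equation}
Multiply by $\cos2\pi t$ and integrate over $[0,1]$. The left side gives $0$ and the
right side gives $-2\pi^2$, a contradiction. Thus {\bf(N)} holds vacuously and the
Floer complex is zero.\qed

\medskip
The same forcing term shows that \eqref{eq:small} is sharp. Take the flat torus
$\R^2/\Z^2$ with its area form, $\alpha=0$, and $H=\frac12|p|^2+p_1\cos2\pi t$. The
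planar isoperimetric inequality gives $c_0(\sigma)=1/(4\pi)$. We may take
$h_1=\frac12$ and any $h_2>1$, so Theorem A covers $|\delta|<2\pi$. At $\delta=2\pi$
the function $p_1$ satisfies \eqref{eq:res}, and there is no $1$-periodic orbit.

\subsection{A class with infinite isoperimetric constant}\label{app:inf}

Let $\Gamma_1$ be the integer Heisenberg group, with generators $h,\gamma$ and
central element $z=h\gamma h^{-1}\gamma^{-1}$. Let $\Gamma_2=\Z^3\rtimes\langle a\rangle$,
where $a$ acts by $e_1\mapsto e_1+e_2$, $e_2\mapsto e_2+e_3$, $e_3\mapsto e_3$. Let
$\Gamma$ be the quotient of $\Gamma_1\times\Gamma_2$ that identifies $z$ with $e_3$.
It is finitely presented, so it is the fundamental group of a closed oriented
manifold $M$. In $\Gamma$ the element
\[
z^{n^3}=[a^n,[a^n,e_1^n]]
\]
has word length $O(n)$.

The exponent sums of $h$ and of $\gamma$ are homomorphisms $\Gamma\to\Z$. Represent
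them by closed one-forms on $M$, with lifts $dy_1$ and $dy_2$ to $\widetilde M$, and
let $\sigma$ be their wedge product. The primitive $y_1dy_2$ grows at most linearly.
It is invariant under the centralizer of $\gamma$, because elements commuting with
$\gamma$ have exponent sum zero in $h$. By Stokes' theorem, the class $\alpha$ of
$\gamma$ is therefore $\sigma$-atoroidal, and
\[
\A_\sigma(q)=\int_{\tilde q}y_1\,dy_2+\text{const}
\qquad\text{for every lift with }\tilde q(1)=\gamma\tilde q(0).
\]
The element $h^{n^3}\gamma h^{-n^3}=z^{n^3}\gamma$ is represented by a based loop
$q^{(n)}$ of length $O(n)$. Its lift starting at $h^{-n^3}o$ ends at
$\gamma h^{-n^3}o$. Along this lift $y_1=-n^3+O(n)$ and $\int dy_2=1$. So
$\A_\sigma(q^{(n)})=-n^3+O(n^2)$, and $c_\alpha(\sigma)=\infty$.

\begin{thebibliography}{99}

\bibitem{AS} A. Abbondandolo and M. Schwarz, \emph{On the Floer homology of
cotangent bundles}, Comm. Pure Appl. Math. \textbf{59} (2006), 254--316.

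\bibitem{AbS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo
functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem{BF} Y. Bae and U. Frauenfelder, \emph{Continuation homomorphism in
Rabinowitz Floer homology for symplectic deformations}, arXiv:1010.1649.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{Cie} K. Cieliebak, \emph{Pseudo-holomorphic curves and periodic orbits on
cotangent bundles}, J. Math. Pures Appl. \textbf{73} (1994), 251--278.

\bibitem{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic
Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem{FMP} U. Frauenfelder, W. J. Merry and G. P. Paternain, \emph{Floer homology
for magnetic fields with at most linear growth on the universal cover}, J. Funct.
Anal. \textbf{262} (2012), 3062--3090; arXiv:1108.3044.

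\bibitem{Gong} W. Gong, \emph{Symplectic deformations of Floer homology and
non-contractible periodic orbits in twisted disc bundles}, arXiv:1801.08773.

\bibitem{GM} Y. Groman and W. J. Merry, \emph{The symplectic cohomology of magnetic
cotangent bundles}, Comment. Math. Helv. \textbf{98} (2023), 365--424.

\bibitem{Gur} B. Z. G\"urel, \emph{Periodic orbits of Hamiltonian systems linear and
hyperbolic at infinity}, arXiv:1209.3529.

\bibitem{Mer} W. J. Merry, \emph{Closed orbits of a charge in a weakly exact magnetic
field}, Pacific J. Math. \textbf{247} (2010), 189--212.

\bibitem{Sal} D. Salamon, \emph{Lectures on Floer homology}, in: Symplectic geometry
and topology, IAS/Park City Math. Ser. \textbf{7}, Amer. Math. Soc., 1999, 143--229.

\bibitem{SW} D. Salamon and J. Weber, \emph{Floer homology and the heat flow}, Geom.
Funct. Anal. \textbf{16} (2006), 1050--1138.

\bibitem{Vit} C. Viterbo, \emph{Functors and computations in Floer homology with
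applications, Part II}, preprint, 1996, revised 2003.

\end{thebibliography}

\end{document}
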